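\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}

\title{A short proof that the planar directed $k$-Vertex-Disjoint Paths
problem is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Vertex-Disjoint Paths problem, $k$ given pairs of vertices have to
be connected by pairwise disjoint paths. Cygan, Marx, Pilipczuk, and Pilipczuk
showed that on directed planar graphs the problem is solvable in time
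$2^{2^{O(k^2)}}\cdot n^{O(1)}$. We give a short proof of their theorem, which
also improves the running time to $2^{2^{O(k)}}\cdot n^{O(1)}$. Apart from
minimum-cost flow and elementary facts on plane graphs, the only result used
without proof is Schrijver's algorithm for the cohomology feasibility problem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the following routing problem.

\begin{center}
\fbox{\parbox{0.8\linewidth}{
Planar directed $k$-Vertex-Disjoint Paths

\smallskip
\textbf{Input:} A planar digraph $G$ on $n$ vertices, with sources
$s_1,\dots,s_k$ and sinks $t_1,\dots,t_k$.

\textbf{Question:} Can every $s_i$ be joined to $t_i$ by a directed path, with
no vertex lying on two of the paths?}}
\end{center}

Without planarity, two pairs already make the problem NP-hard \cite{fhw}. This
contrasts with undirected graphs, where Robertson and Seymour \cite{rs} proved
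fixed-parameter tractability. For planar digraphs, Schrijver \cite{schrijver}
obtained running time $n^{O(k)}$. He showed that a solution in a given homology
class can be found in polynomial time, and tried all classes. Fixed-parameter
tractability was established almost twenty years later.

\begin{theorem}[Cygan, Marx, Pilipczuk, and Pilipczuk \cite{cmpp}]\label{th:cmpp}
Planar directed $k$-Vertex-Disjoint Paths is solvable in time
$2^{2^{O(k^2)}}\cdot n^{O(1)}$.
\end{theorem}

The proof in \cite{cmpp} is long, and we are not aware of another one. Later
work reached a dependence of $2^{O(k^2)}$ for undirected planar graphs
\cite{lmpsz,coo}, and recently extended this to undirected graphs on a fixed
surface \cite{cow}. Those algorithms first bound the treewidth, a step that is
not known for digraphs. We give a short proof of Theorem~\ref{th:cmpp} in a
slightly stronger form.

\begin{theorem}\label{th:main}
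Planar directed $k$-Vertex-Disjoint Paths is solvable by a deterministic
algorithm in time $2^{2^{O(k)}}\cdot n^{O(1)}$.
\end{theorem}

The general plan is that of \cite{cmpp}: remove irrelevant parts of the graph,
cut the rest along curves whose crossing direction rarely changes, estimate how
often a solution spirals, and call Schrijver's algorithm. Alternating cycles,
bends, bundles, spirals and rerouting in a ring all come from that paper. We
use none of its results, and each step is carried out differently.

\begin{itemize}
\item \textbf{Irrelevant vertices.} In \cite{cmpp}, the chords of one solution
path at a time are studied through a dual tree, inside an induction on the
number of paths. We look at the chords of all paths together and apply Euler's
formula once. This shows that $O(k2^k)$ alternating cycles suffice, instead of
$2^{O(k^2)}$. The same argument bounds the number of paths through a ring
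(Section~\ref{sec:irr}).

\item \textbf{Rerouting in a ring.} We encode paths through a ring by an
integer function on faces. Changing their winding number then takes one maximum
and one minimum, and the routing theorem for the torus \cite{dss} is not needed
(Section~\ref{sec:ring}).

\item \textbf{Decomposition.} A breadth-first search in the dual replaces the
min-max theorems and the branching decomposition (Section~\ref{sec:decomp}).

\item \textbf{Measuring spirals.} In \cite{cmpp}, spirals are measured one
after another in auxiliary instances. We show that a single minimum-cost flow,
which ignores how the terminals are paired, has nearly the same spirals as a
cheapest solution (Section~\ref{sec:spirals}).
\end{itemize}

Several further ideas are borrowed. Rerouting $2^k$ parallel paths is the key
step in the undirected irrelevant vertex rule of Adler et al.~\cite{adler}; our
proof of it uses the reflection argument of Schaefer and
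\v{S}tefankovi\v{c}~\cite{ss}. Maxima and minima of face potentials are a
standard tool for planar flows \cite{knk}. Colin de Verdi\`ere and
Schrijver~\cite{cdvs} related minimum-cost flows to winding numbers in an
annulus. Finally, a skeleton joining the terminals, with flows as references
for winding, is central to the undirected algorithms \cite{lmpsz,coo}.

\section{Overview of the algorithm}\label{sec:overview}

\subsection{Words along a skeleton}

Label the $i$-th path of a solution with a letter $z_i$. A curve then reads a
word: it records $z_i$ or $z_i^{-1}$ whenever it crosses that path, according
to the direction. Suppose that we know the words along a system of curves
connecting all terminals. Then Schrijver's algorithm finds a solution. We
therefore construct such a system, the \emph{skeleton}, out of $2^{O(k)}$
parts, and compute a short list of candidate words for each part. There are
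three kinds of parts.

A \emph{hop} only crosses arcs at one vertex, so its word has at most two
letters.

A \emph{bundle} crosses all its arcs in the same direction. Its word may be
long, but a path that crosses it repeatedly must spiral. The word thus consists
of few periodic blocks, and the minimum-cost flow tells us their approximate
lengths.

A \emph{bridge} is needed where many cycles of alternating orientation separate
the terminals, since no short sequence of hops and bundles gets across them. We
may assume that the solution passes through such a ring fewer than $2^k$ times
and never turns back deep inside it. The word of the bridge is then periodic.
To estimate its length, we route the same pattern through the ring in any way,
and twist the solution until it winds about equally often.

\subsection{Conventions}

We draw $G$ on the sphere and identify subgraphs with their drawings. We may
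assume that $G$ has no loops or parallel arcs and is weakly connected. After
attaching pendant arcs, the $2k$ \emph{terminals} $s_i,t_i$ are distinct and
have degree one. Each terminal is thus incident with one face, which we call
its face. A set of points is \emph{terminal-free} if its closure contains no
terminal. Auxiliary curves avoid the vertices and cross arcs transversally,
finitely many times.

A \emph{linkage} consists of $k$ disjoint directed paths from the sources to
the sinks, paired in any way. It is a \emph{solution} if $s_i$ is paired with
$t_i$ for all $i$. A path \emph{traverses} an annulus if its ends lie on
different boundary curves and the rest lies in the interior. Such a path may
begin or end in the middle of an arc.

Disjoint directed cycles $C_0,\dots,C_d$ form an \emph{alternating sequence} if
they are nested in this order and consecutive cycles have opposite
orientations. The latter means that the annulus between two consecutive cycles
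lies on the left of both or on the right of both. The \emph{inner side} of
$C_0$ is the one containing $C_d$. Throughout,
\[ \mu=2^k \qquad\text{and}\qquad D=150k\mu . \]

\section{Irrelevant vertex rule}\label{sec:irr}

The first result of this section lets us simplify the graph.

\begin{theorem}[irrelevant vertex rule]\label{th:irr}
Let $C_0,\dots,C_D$ be an alternating sequence such that the inner side of
$C_0$ is terminal-free. If there is a solution, then there is one that avoids
$C_D$.
\end{theorem}

We derive it from a statement about unique solutions, which we shall use again
in Section~\ref{sec:guess}.

\begin{defin}
Let $\Cc$ be a family of disjoint directed cycles. A solution $\Qq$ is
\emph{$\Cc$-unique} if $\Qq\cup\Cc$ contains no other solution. If
$\Cc=(C_0,\dots,C_d)$ is an alternating sequence, a \emph{bend} is a subpath of
$\Qq$ that meets $C_0$ exactly in its two ends and, together with a subpath of
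$C_0$, bounds a terminal-free disc on the inner side of $C_0$.
\end{defin}

\begin{lemma}[bends are shallow]\label{lem:bends}
Let $\Cc=(C_0,\dots,C_d)$ be an alternating sequence and $\Qq$ a $\Cc$-unique
solution.
\begin{enumerate}
\item[(a)] If $d\ge D$, then no bend meets $C_D$.
\item[(b)] If $d\ge 3D$ and the annulus between $C_0$ and $C_d$ is
terminal-free, then fewer than $\mu$ subpaths of $\Qq$ traverse it.
\end{enumerate}
\end{lemma}

\begin{observation}\label{obs:unique}
Let $\Cc$ be a family of disjoint directed cycles and $\Qq$ a solution. If
$\Qq'\ne\Qq$ is a solution in $\Qq\cup\Cc$, then $E(\Qq')\setminus E(\Cc)$ is a
proper subset of $E(\Qq)\setminus E(\Cc)$.
\end{observation}
\begin{proof}
Where a path of $\Qq'$ first leaves the corresponding path of $\Qq$, it takes
the only outgoing arc of $\Cc$. The outgoing arc of $\Qq$ at this vertex
belongs neither to $\Cc$ nor to $\Qq'$.
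\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irr}]
A solution with the fewest arcs outside the cycles is unique with respect to
them, by Observation~\ref{obs:unique}. Any vertex that it shares with $C_D$
would lie on a bend, contradicting Lemma~\ref{lem:bends}(a).
\end{proof}

\subsection{Rerouting parallel paths}

\begin{lemma}\label{lem:parallel}
Let $\Qq$ be a solution, and let $\Delta$ be a terminal-free closed disc with
two disjoint boundary intervals, its top and its bottom. Suppose that
$\Qq\cap\Delta$ consists of $\mu$ disjoint \emph{strands}, each running through
the interior between the top and the bottom. Let $\Cc$ be an alternating
sequence of $\mu$ cycles, each separating the top from the bottom. Then $\Qq$
is not $\Cc$-unique.
\end{lemma}
\begin{proof}
For $0\le i\le\mu$, record for each path of $\Qq$ the parity of the number of
its strands among the leftmost $i$. Two of these $2^k+1$ records agree. By
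narrowing $\Delta$, we may thus assume that it contains a nonempty set of
strands, an even number from each path.

Along each path, pair its first strand with the second, the third with the
fourth, and so on. For a pair $(S,S')$, the part of the path from the exit of
$S$ to the entry of $S'$ lies outside $\Delta$. These parts are disjoint, so
the pairs (exit of $S$, entry of $S'$) do not interleave on the boundary of
$\Delta$. Exchanging the two ends of every strand reverses the cyclic order of
the ends. Hence the pairs (entry of $S$, exit of $S'$), which we call
\emph{requests}, do not interleave either. It suffices to connect the requests
by disjoint directed paths in $(\Qq\cup\Cc)\cap\Delta$. Substituting these
paths into $\Qq$ gives a solution that omits the outside parts.

We first route the requests in a model of $\Delta$. This is a rectangle with a
vertical line for each strand, directed like the strand, and a horizontal line
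for each cycle, in order from the top. A horizontal line is directed so that it
has the top on the same side as its cycle does. A request follows its first
vertical line, then a horizontal line of its own, then its second vertical
line. There are at most $\mu/2$ requests and the horizontal lines alternate. So
we can hand out lines of the required directions in the following order,
starting at the top:
\begin{itemize}
\item to requests with both ends at the top, by increasing width;
\item to requests whose bottom end is to the right of their top end, from right
to left;
\item to requests whose bottom end is to the left of their top end, from left
to right;
\item to requests with both ends at the bottom, by decreasing width.
\end{itemize}
As the requests do not interleave, the resulting routes are disjoint.

Now cut $\Delta$ into regions along the strands and cycles. Map each region to
the square of the model that has the same position with respect to all strands
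and cycles. For a route $\alpha$, let $U$ be the union of the regions mapped to
the left of $\alpha$. Crossing an arc from right to left corresponds to
crossing one line from right to left, or two such lines if the arc is on both a
strand and a cycle. This cannot lead out of $U$. So all arcs bounding $U$ have
$U$ on their left, and equally many of them enter and leave each vertex. They
cross the boundary of $\Delta$ exactly at the two points of the request, and
hence contain a directed path connecting it.

Finally, the squares assigned to the regions around a vertex $v$ surround one
point of the model: a crossing of two lines, or the middle of a side. If the
boundary of $U$ contains $v$, then $\alpha$ contains this point. Disjoint
routes therefore give disjoint paths.
\end{proof}

\subsection{Bends}

\begin{proof}[Proof of Lemma~\ref{lem:bends}]
Both parts are proved by the same argument, first for (a) and then for (b). If
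(a) fails, let $T_1$ be a bend meeting $C_D$, and keep only the cycles
$C_0,\dots,C_{D-1}$. If (b) fails, let $T_1$ be a traversing subpath, and keep
only $C_D,\dots,C_{2D-1}$. In either case $T_1$ meets all kept cycles, and
$\Qq$ meets each of them at least twice. Let $K$ be the connected plane graph
formed by the kept cycles and the paths of $\Qq$ that meet them. Fix a
continuous function on the sphere, the \emph{level}, that equals $j$ on a kept
cycle $C_j$, lies strictly between $j$ and $j+1$ between two kept cycles $C_j$
and $C_{j+1}$, and is constant beyond the first and beyond the last one.

A \emph{chord} is a subpath of a kept cycle that meets $\Qq$ exactly in its two
ends. It is \emph{trivial} if, together with a subpath of $\Qq$, it bounds a
terminal-free disc.

\begin{claim}\label{cl:trivial}
The disc of a trivial chord is a face of $K$.
\end{claim}
\begin{proof}
A trivial chord is directed from the later to the earlier of its ends on $\Qq$,
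since otherwise it would be a shortcut. So its disc is bounded by a directed
cycle. Let $e$ be a trivial chord, say with the disc on its left. No path of
$\Qq$ enters the disc, as it would have to end there. If the disc is not a
face, then the face $F$ on the left of $e$ is bordered by another chord $e'$
inside the disc. This chord is trivial too. Its disc lies on the left of the
same path of $\Qq$, hence on the left of $e'$, and so $F$ is on the right of
$e'$. But by alternation, a face of $K$ lies on the same side of all cycles
that border it.
\end{proof}

Delete the trivial chords from $K$, and call the faces of the remaining graph
\emph{cells}. By Claim~\ref{cl:trivial}, a cell consists of one face of $K$ and
the discs of its trivial chords. So \emph{the level varies by at most $3$ on
the closure of a cell.} The \emph{degree} of a cell is the number of chords on
its boundary walk. A terminal-free cell of degree $2$ is a quadrilateral: its
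sides are alternately chords and subpaths of $\Qq$, the latter possibly single
vertices. Call all other cells \emph{special}.

\begin{claim}
There are at most $8k$ special cells.
\end{claim}
\begin{proof}
Contracting each path gives a connected plane graph with at most $k$ vertices,
whose edges are the nontrivial chords. By Euler's formula,
$\sum_F(\deg F-2)\le 2k-4$, summed over all cells. At most $2k$ cells are not
terminal-free, and each contributes at least $-2$. A terminal-free cell has
degree at least $2$, because no trivial chord remains. Hence at most $6k$
terminal-free cells have degree $3$ or more.
\end{proof}

Strictly within the range of kept levels there is room for $8k+1$ intervals of
length $13\mu$, with integer ends and with gaps of length $2\mu>3$. So there
are integers $a$ and $b=a+7\mu$ such that $[a-3\mu,b+3\mu]$ lies strictly
within this range and contains no level of a point in the closure of a special
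cell. Let $S_1$ be a subpath of $T_1$ with levels in $[a,b]$ and with ends
$p_1\in C_a$ and $q_1\in C_b$.

We now move sideways $\mu-1$ times. Suppose that $S_i\subseteq T_i$ has been
found, with ends $p_i,q_i$ and with levels in $[a-3(i-1),b+3(i-1)]$, and that
the levels of $p_i$ and $q_i$ are within $3(i-1)$ of $a$ and $b$, respectively.
Choose a side of $T_i$: the side of its disc in case (a), and the clockwise
side in case (b). A curve running closely along $S_i$ on this side passes
through a row of cells $F_1,\dots,F_r$, where $r\ge2$. All of them are
quadrilaterals, and consecutive ones share a chord. Their sides opposite to
$S_i$ therefore join up into a subpath of $\Qq$. Pick vertices $p_{i+1}$ and
$q_{i+1}$ on the opposite sides of $F_1$ and $F_r$, and let $S_{i+1}$ be the
subpath between them. The bounds on the levels hold for $i+1$.

In case (a), the row avoids $C_0$, so it lies in the disc of $T_i$. Thus
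$S_{i+1}$ is part of a bend $T_{i+1}$ in this disc. We have $T_{i+1}\ne T_i$,
since otherwise the chord between $F_1$ and $F_2$ would be trivial. So the
bends $T_1,T_2,\dots$ are strictly nested. In case (b), part (a), applied from
both $C_0$ and $C_d$, shows that $S_{i+1}$ lies on a traversing subpath
$T_{i+1}$. It is the next one clockwise after $T_i$, and there are at least
$\mu$ traversing subpaths.

In both cases $T_1,\dots,T_\mu$ are distinct, and the $i$-th row lies between
$T_i$ and $T_{i+1}$. Each cell of this row has just one side on $T_i$, so it
occurs only once. Join $p_i$ to $p_{i+1}$ through the first cell of the row,
and $q_i$ to $q_{i+1}$ through the last. Together with $S_1$ and $S_\mu$, these
curves bound a terminal-free disc that meets $\Qq$ exactly in
$S_1,\dots,S_\mu$. The curve through the $p_i$ has levels below $a+3\mu$, and
the curve through the $q_i$ has levels above $a+4\mu$. After enlarging the disc
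slightly, we can apply Lemma~\ref{lem:parallel} with the cycles
$C_{a+3\mu+1},\dots,C_{a+4\mu}$. This contradicts the uniqueness of $\Qq$.
\end{proof}

\section{Rerouting in a ring}\label{sec:ring}

\subsection{Framework}

Let $\Gamma$ be the free group with generators $z_1,\dots,z_k$. A \emph{letter}
is a generator or its inverse. Given a labeling $\psi\colon E(G)\to\Gamma$, the
\emph{word} of a directed curve is the product, over its crossings in order, of
$\psi(e)$ if it passes from the left of the arc $e$ to the right, and of
$\psi(e)^{-1}$ otherwise.

\begin{defin}[weak solution]
A \emph{weak solution} is a labeling with values in $\{1,z_1,\dots,z_k\}$ such
that the arcs at $s_i$ and $t_i$ have label $z_i$, and at every nonterminal
vertex the arcs with a label other than $1$ all have the same label and
alternately enter and leave in the cyclic order.
\end{defin}

A solution becomes a weak solution when its $i$-th path is labeled $z_i$.
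Conversely, in a weak solution the arcs labeled $z_i$ contain a path from $s_i$
to $t_i$, and these paths are disjoint.

Let $A$ be a terminal-free annulus, $\tilde A$ its universal cover, and $\tau$
a generator of the deck transformations. Lift the drawing of $G$ in the
interior of $A$ to $\tilde A$. It cuts $\tilde A$ into \emph{regions}. We refer
to the lifted portions of arcs simply as arcs. A \emph{pattern} of period
$m\ge1$ is a sequence $(a_i)_{i\in\mathbb Z}$ of letters with $a_{i+m}=a_i$.

\begin{defin}[potential]
A \emph{potential} for a pattern is an integer function $h$ on the regions such
that
\begin{enumerate}
\item[(P1)] $h(\tau f)=h(f)+m$ for every region $f$;
\item[(P2)] regions sharing a vertex or an arc have values differing by at
most $1$;
\item[(P3)] if an arc separates the values $i-1$ and $i$, then $i-1$ is on its
left if $a_i$ is a generator, and on its right otherwise.
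\end{enumerate}
The potential \emph{describes} a labeling on $A$ if every arc separating $i-1$
from $i$ is labeled with the generator among $a_i,a_i^{-1}$, and all other arcs
are labeled $1$.
\end{defin}

Being a potential depends only on the signs of the letters. If $h$ describes a
labeling, then a curve from value $i$ to value $i'$ reads the word
$a(i,i')=a_{i+1}\cdots a_{i'}$. For $i'<i$ this stands for $a(i',i)^{-1}$.

Any $m\ge1$ labeled paths that traverse $A$ and have disjoint interiors are
described by a potential: number their lifts consecutively in the direction of
$\tau$, and assign the value $i$ between lifts $i$ and $i+1$. If all the paths
go in the same direction, we can choose $\tau$ so that all $a_i$ are
generators.

\subsection{Twisting}

\begin{lemma}[twisting]\label{lem:twist}
Let $A$ be a terminal-free annulus whose boundary curves
$\partial_1,\partial_2$ avoid the vertices. Let a weak solution be described on
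$A$ by $h$, and let $g$ be a potential for the same pattern. Assume that $h-g$
varies by at most $\omega$ along each boundary of $\tilde A$. Let $f_1,f_2$ be
regions at $\partial_1,\partial_2$, and let $j\ge0$ be an integer with
\[ (h-g)(f_2)-(h-g)(f_1)\ \ge\ 2\omega+(j+1)m .\]
Then, by relabeling only arcs in the interior of $A$, we can obtain a weak
solution described by a potential that equals $h$ along $\partial_1$ and $h-jm$
along $\partial_2$.
\end{lemma}
\begin{proof}
Potentials are closed under adding multiples of $m$, and under pointwise
maximum and minimum. Only (P3) needs a comment. If the maximum of two
potentials has the values $i-1$ and $i$ on the sides of an arc, then by (P2)
the potential attaining $i$ has the same two values. The minimum is symmetric.

Add a multiple of $m$ to $g$ so that $-\omega-m<(h-g)(f_1)\le-\omega$. Then
$h\le g$ along $\partial_1$ and $h-jm\ge g$ along $\partial_2$. So
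\[ h'=\max\bigl(h-jm,\ \min(h,g)\bigr) \]
is a potential with the required boundary values. Relabel according to $h'$.
Arcs that meet the boundary keep their labels, because the pattern has period
$m$. Around a vertex in $A$, the function $h'$ takes at most two consecutive
values, so (P3) gives the condition for a weak solution.
\end{proof}

\begin{lemma}[finding a potential]\label{lem:find}
Given an annulus bounded by two cycles of $G$ and a pattern of period $m$, one
can find a potential, or decide that there is none, in time polynomial in $n$
and $m$.
\end{lemma}
\begin{proof}
Choose a set $F$ of regions, connected through shared arcs, that contains one
lift of each face in the annulus. Start with $g=0$ on $F$, extended by (P1).
While two regions violate (P2) or (P3), increase the smaller value, and its
translates, by $1$.

Suppose that a potential $h$ exists. We may assume $0\le\min_Fh<m$, so that
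$h\le m+|F|$ on $F$. The inequality $g\le h$ holds initially. It is preserved,
since if $h$ agreed with $g$ on the region being increased, it would violate a
condition on the same pair. So the process reaches a potential within
$|F|(m+|F|)$ steps.
\end{proof}

\section{Decomposition}\label{sec:decomp}

We now construct the skeleton. It is a subgraph of the dual $G^*$, whose
vertices we identify with the faces of $G$.

\begin{defin}[bundle, hop]
A \emph{bundle} is a path in $G^*$ that, suitably directed, crosses all its
arcs from left to right. A \emph{hop} is a path or a single loop in $G^*$ such
that the arcs it crosses have a common end. A \emph{piece} is a bundle or a
hop.
\end{defin}

A hop crosses at most one cycle of an alternating sequence, as the cycles are
disjoint. A bundle crosses at most one arc of the sequence, as two successive
crossings would have opposite directions.

\begin{theorem}[decomposition]\label{th:decomp}
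In time $2^{O(k)}n^{O(1)}$ one can delete arcs from $G$, preserving the answer
and the conventions of Section~\ref{sec:overview}, and compute the following.
\begin{enumerate}
\item At most $4k$ \emph{rings}. A ring is an alternating sequence
$C_0,\dots,C_d$ with $d\ge13D$ that bounds a terminal-free annulus. The annuli
of different rings are disjoint.
\item A \emph{core} in each ring. This is an annulus between $C_D$ and
$C_{d-D}$, bounded by two disjoint cycles of $G^*$ that separate $C_D$ from
$C_{d-D}$.
\item A connected subgraph of $G^*$, the \emph{skeleton}, that contains the
boundaries of all cores and is divided into $2^{O(k)}$ internally disjoint
\emph{parts}. The face of each terminal is an end of a part, unless the
skeleton is a single face. Each core is traversed by one part, its
\emph{bridge}. Every other part avoids the interiors of the cores, and is
either a hop or a bundle that crosses no cycle of a ring.
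\end{enumerate}
\end{theorem}

\subsection{Layers}

Fix a face $x$ and let $X_0=\{x\}$. To obtain $X_j$ from $X_{j-1}$, first add
all faces that share a vertex with a face of $X_{j-1}$. Then add all faces
reachable from the current set by crossing arcs only from left to right if $j$
is odd, and only from right to left if $j$ is even. The faces of
$X_j\setminus X_{j-1}$ form \emph{layer} $j$. The layers of the faces around a
vertex differ by at most $1$.

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item[(a)] Every face $f$ is joined to $x$ by a path $\sigma_f$ in $G^*$ along
which the layer never increases, and which has at most two pieces per layer.
\item[(b)] If $j\ge1$ and $U$ is a component of $G^*-X_j$, then the arcs
between $U$ and $X_j$ form a directed cycle $C(U)$. Nested components for
consecutive values of $j$ give an alternating sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
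From a face of layer $j$, a bundle followed by a hop leads within $X_j$ to
$X_{j-1}$. Stop at the first face of $X_{j-1}$, remove repetitions, and
continue by induction. This proves (a).

Both $U$ and its complement are connected in $G^*$, so the arcs between them
form a cycle of $G$. All these arcs have $X_j$ on their right if $j$ is odd,
and on their left if $j$ is even. A vertex of the cycle is incident with layers
$j$ and $j+1$ only, so cycles for different $j$ are disjoint. This proves (b).
\end{proof}

\begin{lemma}[an irrelevant arc or a short cycle]\label{lem:shortcycle}
For any face $x$, one can find in polynomial time either an arc on a cycle of
$G$ whose deletion preserves the answer, or a cycle of $G^*$ within $X_{D+2}$
that separates two terminals and consists of $O(D)$ pieces.
\end{lemma}
\begin{proof}
Let $H$ be the subgraph of $G^*$ induced by $X_{D+2}$. Suppose first that all
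terminals lie in one face of $H$. Then they are connected by undirected paths
of $G$ whose arcs are not crossed by $H$. Each such arc borders a face outside
$X_{D+2}$, so all faces at its ends are outside $X_{D+1}$. Hence, for every
$j\le D+1$, the faces of all terminals lie in one component $U_j$ of $G^*-X_j$.
By Theorem~\ref{th:irr} for $C(U_{D+1}),\dots,C(U_1)$, any arc of $C(U_1)$ may
be deleted.

Otherwise some cycle of $H$ separates two terminals. Fix an undirected path of
$G$ between them, and call a closed walk in $G^*$ \emph{odd} if it crosses this
path an odd number of times. Our cycle is odd. For each of its edges $ff'$,
consider the closed walk formed by $\sigma_f$, $ff'$ and $\sigma_{f'}$. Modulo
$2$ these walks sum to the cycle, so one of them is odd. It has $O(D)$ pieces.
While it repeats a face, split it there into two closed walks and keep an odd
one. The new walk contains at most one subpath of each old piece, so the number
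of pieces does not grow. We end with the required cycle.
\end{proof}

\subsection{The skeleton}

\begin{proof}[Proof of Theorem~\ref{th:decomp}]
Delete arcs until Lemma~\ref{lem:shortcycle} returns a cycle of $G^*$ for every
face. Then form the layers around the face of $s_1$, which we call the
\emph{root}.

\emph{Rings.} Consider the components of the graphs $G^*-X_j$, $j\ge1$, that
contain the face of a terminal. Their sets of terminals form a laminar family,
so there are at most $4k$ different sets. The components with a given set form
a chain with consecutive indices. Discard the largest component of each chain.
If more than $13D$ components remain, their cycles form a ring.

The annuli of different rings have disjoint interiors, by laminarity. Their
cycles are disjoint too. Indeed, if $C(U)$ and $C(U')$ share a vertex for
$U\ne U'$, then $U$ and $U'$ have the same index $j$ and lie in one component
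of $G^*-X_{j-1}$. So both are the largest in their chains and were discarded.

\emph{Cores.} In a ring $C_0,\dots,C_d$, apply Lemma~\ref{lem:shortcycle} to a
face at $C_{4D}$ and to a face at $C_{d-4D}$. Each piece crosses at most one
cycle of the ring. So the first resulting cycle lies between $C_{2D-5}$ and
$C_{6D+5}$, and the second between $C_{d-6D-5}$ and $C_{d-2D+5}$. They are thus
disjoint. Both go around the ring, since they separate terminals. They bound
the core, and we take a shortest path of $G^*$ between them as its bridge.

\emph{Connections.} Let $f$ be the face of a terminal. The path $\sigma_f$
enters no component $U$ other than those containing $f$. It therefore passes in
order through the cores separating $f$ from the root, and avoids the others.
Remove from $\sigma_f$ everything between its first and last vertex in each
core, and call the remaining subpaths \emph{links}. Outside the cores,
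$\sigma_f$ visits only $O(D)$ layers for each chain. So a link has $O(kD)$
pieces, and there are $O(k^2)$ links in total.

Start with the root, the core boundaries and the bridges. Add the links one at
a time, following each towards the root only until it first meets an earlier
link. Links that meet are heading for the same core boundary, or both for the
root, so the result is connected. Split the pieces at the ends of links and
bridges and at the faces of terminals. Finally, each bundle crosses at most
$4k$ arcs of rings; turn each such crossing into a hop of its own. This leaves
$O(k^4D)=2^{O(k)}$ parts.
\end{proof}

\section{Bundles and spirals}\label{sec:spirals}

From now on we fix the output of Theorem~\ref{th:decomp}. The \emph{marked
points} are the terminals and the ends of the parts. Let $N=2^{O(k)}$ bound
both their number and the number of parts. The \emph{cost} of a linkage is the
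number of its arcs crossed by bundles of the skeleton. A linkage is
\emph{cheapest} if no linkage with the same pairing has smaller cost. In this
section we show that any two cheapest linkages spiral almost equally often,
whatever their pairings.

\subsection{Necks}

Fix a bundle $B$ of the skeleton. Draw a thin rectangle $\rho$ around it,
stopping just short of its ends and avoiding all other parts. We picture $B$ as
running horizontally from left to right, and $G\cap\rho$ as vertical segments
directed upwards.

\begin{defin}[turn, neck, type]
A \emph{turn} of a linkage $\Ll$ is the portion of one of its paths between two
consecutive passages through $\rho$. Its \emph{neck} is the simple closed curve
that follows the turn closely on its left and is closed by a straight segment
from the bottom of $\rho$ to the top. The \emph{type} of a neck is the set of
marked points on the same side of it as the left end of $B$. For an interval
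$J$ of $B$, let $n_\Ll(J,\pi)$ be the number of necks of type $\pi$ that cross
$J$.
\end{defin}

\begin{lemma}\label{lem:necks}
For every linkage $\Ll$ the following hold.
\begin{enumerate}
\item[(a)] The necks are disjoint and each crosses $B$ once. At most $N+1$
types occur, and the necks of each type are consecutive along $B$.
\item[(b)] Two necks of the same type bound an annulus without marked points.
It meets $\Ll$ in $m$ traversing paths, all in the same direction, where
$1\le m\le k$.
\item[(c)] The numbers of necks and of arcs of $\Ll$ that cross an interval of
$B$ differ by $O(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two necks can meet only in their straight segments, and hence at most once.
Closed curves on the sphere cross an even number of times, so they do not meet.
Each crosses $B$ once, so the necks are nested in their order along $B$ and
their types increase. This gives (a).

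The linkage crosses a neck only in its straight segment, at least once, and
always in the same direction. So no path crosses a neck twice. A path that
enters the annulus in (b) cannot end there, and must leave through the other
neck. This gives (b).

For (c), match each neck with the crossing of $B$ at which its turn starts. At
most $k$ crossings are unmatched. The straight segment of a neck spans at most
$k$ arcs of $\Ll$, so the neck meets $B$ within $k$ crossings of its match.
\end{proof}

\subsection{Comparing two linkages}

\begin{lemma}\label{lem:compare}
If $\Qq$ is a cheapest linkage and $\Pp$ is any linkage, then
$n_\Qq(J,\pi)\le n_\Pp(J,\pi)+O(k)$ for every interval $J$ of $B$ and every
$\pi$.
\end{lemma}
\begin{proof}
Regard $\Qq$ as a solution for its own pairing. We may assume that at least two
of its necks of type $\pi$ cross $J$. Let $\partial_1$ and $\partial_2$ be the
first and the last of them, and let $A$ be the annulus between them. Then
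$B\cap A$ is an interval contained in $J$. Call the two components of the
complement of $A$ side $1$ and side $2$, accordingly.

By Lemma~\ref{lem:necks}(b), $\Qq$ is described on $A$ by a potential $h$ whose
pattern consists of generators and has period $m\le k$. One side contains $m$
more sources than sinks. So $\Pp$ also has $m$ disjoint subpaths traversing $A$
in the same direction. They define a potential $g$ for the same pattern. Along
either boundary, $h$ and $g$ are nondecreasing and gain $m$ per period, so
$h-g$ varies by at most $m$. Along $B\cap A$, they increase by the numbers $c$
and $c'$ of crossings with $\Qq$ and with the chosen subpaths, respectively.

We claim that $c'>c-4m$. Otherwise Lemma~\ref{lem:twist} applies with
$\omega=m$ and $j=1$. Consider its effect on a bundle $B'$ of the skeleton,
directed so that it crosses arcs from left to right. The number of arcs on $B'$
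with a label other than $1$ is the exponent sum of its word, and the ends of
$B'$ lie outside $A$. So this number drops by $m$ if $B'$ leads from side $1$
to side $2$, as $B$ does. It is unchanged if both ends are on the same side.

No $B'$ leads from side $2$ to side $1$. To see this, close the turn belonging
to $\partial_1$ by a straight segment in $\rho$. The resulting closed curve has
the marked points of side $1$ on its left and those of side $2$ on its right. A
bundle $B'\ne B$ avoids $\rho$, so it can cross this curve only at an arc of
the turn, and only from left to right. Thus the new weak solution contains a
solution cheaper than $\Qq$, which proves the claim.

The chosen subpaths of $\Pp$ contain at least $c'-m$ turns between crossings of
$B\cap A$. The set $A\cap\rho$ is a trapezoid, so the straight segments closing
these turns lie in $A$. Their necks therefore have type $\pi$, and all but
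$O(k)$ of them cross $J$. Hence $n_\Pp(J,\pi)\ge c-O(k)$. Finally,
$c\ge n_\Qq(J,\pi)-O(k)$ by Lemma~\ref{lem:necks}(c).
\end{proof}

Applying the lemma in both directions and summing over the types gives the
following.

\begin{corollary}\label{cor:compare}
If $\Pp$ and $\Qq$ are cheapest linkages, then
$|n_\Qq(J,\pi)-n_\Pp(J,\pi)|=O(k)$ for all $J$ and $\pi$. The numbers of arcs
of $\Pp$ and of $\Qq$ that cross $J$ differ by $O(kN)$.
\end{corollary}

\section{From words to disjoint paths}\label{sec:words}

We use the cohomology feasibility algorithm in the following form.

\begin{theorem}[Schrijver \cite{schrijver}]\label{th:schrijver}
Let $H$ be a weakly connected digraph. For each arc $e$, let an element
$\phi(e)\in\Gamma$ and a nonempty finite set $\Gamma_e$ of reduced words,
closed under taking subwords, be given. In time polynomial in the size of this
input, one can find a function $p\colon V(H)\to\Gamma$ with
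$p(u)^{-1}\phi(e)p(v)\in\Gamma_e$ for every arc $e=(u,v)$, or decide that none
exists.
\end{theorem}

The next reduction is also essentially Schrijver's.

\begin{lemma}\label{lem:words}
Given a word for each part of the skeleton, one can in polynomial time either
find a solution, or conclude that no weak solution has these words along the
parts.
\end{lemma}
\begin{proof}
Suppose that a weak solution $\psi$ has the given words. Choose a spanning tree
$R$ of $G^*$ in which the faces of the terminals are joined to the root by
unions of parts. Let $p(f)$ be the word of $\psi$ along $R$ from the root to
$f$. For an arc $e$ with left face $f$ and right face $f'$, put
$\phi(e)=p(f)\psi(e)p(f')^{-1}$.

We can compute $\phi$ without knowing $\psi$. It equals $1$ on the arcs crossed
by $R$, and the other arcs form a spanning tree of $G$. On the arc at $s_i$ or
$t_i$, with face $f$, it equals $p(f)z_ip(f)^{-1}$, which is known. The word of
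$\phi$ around each nonterminal vertex is $1$. This determines the remaining
values from the leaves of the tree inwards, each as a product of at most $2k$
known values or their inverses.

Apply Theorem~\ref{th:schrijver} to the following extension of $G^*$. Direct
each dual edge from the left face to the right face, label it by $\phi$, and
allow the set $\{1,z_1,\dots,z_k\}$. For any two corners at a nonterminal
vertex, add an arc between their faces. Label it with the word of $\phi$ read
clockwise from one corner to the other, and allow all words of length at
most $1$.

The function $p$ is feasible, so the algorithm finds some feasible function.
The labeling of $G$ that it produces is a weak solution. Indeed, the word
around a nonterminal vertex is still $1$, and the added arcs force any two
consecutive letters around the vertex to cancel. The label at $s_i$ or $t_i$ is
conjugate to $z_i$, and so equals $z_i$. We extract a solution from this
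labeling. If any step fails, then $\psi$ does not exist.
\end{proof}

\section{Guessing the words}\label{sec:guess}

\begin{theorem}\label{th:guess}
In time $2^{2^{O(k)}}n^{O(1)}$ one can compute, for each part of the skeleton,
a list of $2^{2^{O(k)}}$ words with the following property. If there is a
solution, then some weak solution has a word from the list along every part.
\end{theorem}

The algorithm first computes a linkage $\Pp$ of minimum cost over all pairings.
This is a minimum-cost flow problem with unit vertex capacities. If there is no
linkage, then there is no solution.

For the analysis, let $\Cc$ consist of the cycles of all rings. Let $\Qq$ be a
solution of minimum cost and, subject to that, with the fewest arcs outside
$\Cc$. Both $\Pp$ and $\Qq$ are cheapest linkages. Arcs of $\Cc$ carry no cost,
so $\Qq$ is $\Cc$-unique by Observation~\ref{obs:unique}. The weak solution in
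Theorem~\ref{th:guess} will be $\Qq$, twisted inside the cores.

\subsection{Hops and bundles}

A solution uses at most two arcs at any vertex. So for a hop we list all words
of length at most $2$.

Consider a bundle $B$. If $\Qq$ has at least two necks of type $\pi$, take the
annulus between the first and the last. By Lemma~\ref{lem:necks}, the word of
$\Qq$ along the portion of $B$ in this annulus has period at most $k$ and
length $n_\Qq(B,\pi)\pm O(k)$. By Corollary~\ref{cor:compare}, this length is
$n_\Pp(B,\pi)\pm O(k)$. Lemma~\ref{lem:necks}(c) shows that the remaining
portions of $B$ contribute $O(k)$ letters per type.

The word of $\Qq$ along $B$ is thus a concatenation of $O(N)$ blocks. Each
block either has length $O(k)$, or has period at most $k$ and a length within
$O(k)$ of $n_\Pp(B,\pi)$ for one of the at most $N+1$ types $\pi$ occurring in
$\Pp$. We list all such concatenations. There are
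$(2^kk^kN)^{O(N)}=2^{2^{O(k)}}$ of them.

\subsection{Bridges}

Consider a ring. A subpath of $\Qq$ that enters its annulus and returns to the
same boundary is a bend, so it misses the core by Lemma~\ref{lem:bends}(a). By
Lemma~\ref{lem:bends}(b), the annulus is traversed by $m<2^k$ subpaths. If
$m=0$, the word of the bridge is empty, and we put the empty word on its list.
Otherwise these subpaths define a pattern $(a_i)$ and a potential $h$ on the
annulus, and $h$ describes $\Qq$ on the core. By the choice of $\tau$, we may
assume that the pattern either consists of generators or has letters of both
signs.

The algorithm tries both choices of $\tau$ and all patterns of period less
than $2^k$.

\begin{lemma}\label{lem:reference}
Given the correct $\tau$ and pattern, one can compute in time $2^{O(k)}n^{O(1)}$
a potential $g$ such that $h-g$ varies by at most $\omega=O(2^kN^2)$ along each
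boundary of the core.
\end{lemma}
\begin{proof}
The function $h-g$ will be invariant under $\tau$, and each boundary consists
of at most $N$ hops and bundles. So it suffices to show that $h-g$ varies by
$O(2^kN)$ along each of them.

Suppose first that the pattern consists of generators. Let $g$ increase by $1$
across every arc of $\Pp$, from left to right, and stay constant across other
arcs. This is well defined, because the cover is simply connected and
terminal-free. The net number of paths passing through the ring is the same for
all linkages, so $g$ satisfies (P1). Conditions (P2) and (P3) are immediate.
Along a hop, $h-g$ varies by $O(1)$. Along a bundle, it varies by $O(kN)$ by
Corollary~\ref{cor:compare}.

Suppose now that both signs occur, so $m\ge2$. Let $g$ be any potential on the
annulus of the ring. One exists, namely $h$, so Lemma~\ref{lem:find} finds one.
We claim that every potential varies by less than $m$ along each piece of the
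core boundary. Otherwise, following the piece in a suitable direction, the
potential steps up from $i-1$ to $i$ for $m$ consecutive values of $i$. On a
bundle, (P3) then forces all letters to have the same sign. On a hop, (P2)
forces all these $i$ to be congruent modulo $m$, since the arcs share a vertex.
Both are impossible.
\end{proof}

Let $f_1,f_2$ be the regions at the ends of a lift of the bridge. If
$|(h-g)(f_2)-(h-g)(f_1)|$ exceeds $2\omega+2m$, apply Lemma~\ref{lem:twist} to
the core with the largest admissible $j$, exchanging the two boundaries if the
difference is negative. Afterwards the absolute difference is at most
$2\omega+2m$. The word of the bridge is then $a(i,i')$ for some $i,i'$ with
\[ 0\le i<m \qquad\text{and}\qquad
   \bigl|\,(i'-i)-\bigl(g(f_2)-g(f_1)\bigr)\bigr|\le 2\omega+2m . \]
We list all these words. Over all patterns there are $2^{2^{O(k)}}$ of them,
each of length $2^{O(k)}n$.

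Twisting only relabels arcs in the interior of the core, and no part other than
its bridge crosses such an arc. The cores are disjoint, so we can twist in all
of them. This completes the proof of Theorem~\ref{th:guess}.

\section{Summary: proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:decomp} to obtain a skeleton with at most $N=2^{O(k)}$
parts, and compute the lists of Theorem~\ref{th:guess}. For every choice of one
word from each list, run the algorithm of Lemma~\ref{lem:words}. Accept if some
run returns a solution.

If the instance has a solution, then by Theorem~\ref{th:guess} one of the
choices is realized by a weak solution, and that run succeeds. There are
$\bigl(2^{2^{O(k)}}\bigr)^N=2^{2^{O(k)}}$ choices, and each run takes time
$2^{O(k)}n^{O(1)}$. The total running time is $2^{2^{O(k)}}\cdot n^{O(1)}$.
\end{proof}

\end{document}
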